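# Convexity for Borel-invariant sets in arbitrary Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin and Sjamaar proved that the moment image of an irreducible Borel-invariant subvariety of a compact integral Kähler manifold meets the positive Weyl chamber in a convex polytope. We prove that this intersection is convex and locally polyhedral in every Kähler manifold on which the complexified group acts, with no assumption of compactness, integrality, properness or regularity. The theorem also holds for real reductive groups, for real-analytically parametrized sets, and for compact connected submanifolds that are merely smooth. The last case answers a question on gradient maps that was open even for abelian groups. We also show that convexity and polyhedrality both fail in the other chambers.

## 1. Introduction

### Setting

Let $U$ be a compact connected Lie group, and let $\theta$ denote conjugation of $U^{\mathbb C}$ and $\mathfrak u^{\mathbb C}$ with respect to $U$. Fix a $U$-invariant real inner product on $\mathfrak u^{\mathbb C}=\mathfrak u\oplus i\mathfrak u$ for which the summands are orthogonal and multiplication by $i$ is an isometry.

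A *Hamiltonian $U^{\mathbb C}$-manifold* is a connected Kähler manifold $(Z,\omega)$ with a holomorphic $U^{\mathbb C}$-action such that $U$ preserves $\omega$, together with a $U$-equivariant moment map $\mu\colon Z\to i\mathfrak u$. Our convention is
$$\operatorname{grad}\mu^\xi=\xi_Z\quad(\xi\in i\mathfrak u),\qquad \mu^\xi=\langle\mu,\xi\rangle,\qquad \xi_Z(z)=\xi\cdot z=\tfrac{d}{dt}\big|_0\exp(t\xi)z .$$

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a real subalgebra of $\mathfrak u^{\mathbb C}$ with $\mathfrak k\subset\mathfrak u$ and $\mathfrak p\subset i\mathfrak u$. The *gradient map* $\mu_{\mathfrak p}$ is the orthogonal projection of $\mu$ to $\mathfrak p$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a closed Weyl chamber $\mathfrak a_+$. Let $\mathfrak n$ be the sum of the restricted root spaces for the roots that are negative on $\operatorname{int}\mathfrak a_+$. Put
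$$\mathfrak r=\mathfrak a\oplus\mathfrak n,\qquad R=\exp(\mathfrak a)\exp(\mathfrak n),\qquad \Delta(X)=\mu_{\mathfrak p}(X)\cap\mathfrak a_+\quad(X\subset Z).$$
If $\mathfrak g=\mathfrak u^{\mathbb C}$, then $\mu_{\mathfrak p}=\mu$ and $R$ lies in a unique Borel subgroup $B$. The chamber is paired with $B$ as in [GS]: the $B$-fixed point of a flag manifold is mapped into $-\mathfrak a_+$.

### Previous results

For $\mathfrak g=\mathfrak u^{\mathbb C}$ the following was known.

* Guillemin and Sjamaar [GS] proved that $\Delta(X)$ is a rational convex polytope if $Z$ is compact and integral and $X$ is an irreducible $B$-invariant analytic subset.
* Paradan and Ressayre [PR, Theorem A] proved that $\Delta(X)$ is closed and convex for such $X$ when $Z$ is the product of a representation and a compact Kähler manifold. This is the strongest extension of [GS] known to us. Their Theorem B gives polyhedrality for $U^{\mathbb C}$-invariant algebraic subvarieties of the product of a representation and a projective space.
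* Heinzner and Huckleberry [HH1] proved convexity for noncompact, possibly singular, irreducible Kähler $U^{\mathbb C}$-spaces, under a regularity hypothesis on the action.

For a real reductive group $G$ with Lie algebra $\mathfrak g$, Heinzner and Schützdeller [HS] proved that $\Delta(X)$ is a convex polytope if $X$ is a closed $G$-invariant semialgebraic subset of projective space with irreducible real Zariski closure. Real loci and certain Lagrangians are treated in [OS] and [Wi]. Goldberg [Go] treats real loci of $B$-varieties in the compact integral case.

For a general compact connected invariant submanifold, even the abelian case is recorded as open in [BR] and [BW, §1]. That case was known, for example, for real-analytic submanifolds of projective space [BG] and for coisotropic submanifolds [BW].

### Results

Let $\bar Z$ be the conjugate complex manifold. We identify $Z$ with the diagonal of $\hat Z=Z\times\bar Z$.

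**Theorem 1.** *Let $Z$ be any Hamiltonian $U^{\mathbb C}$-manifold, and let $X\subset Z$ be closed and $R$-invariant. Assume one of the following.*

* **(A)** *$X$ is the closure of the image of a real-analytic map from a connected real-analytic manifold to $Z$.*
* **(B)** *$X$ is a compact connected $C^\infty$ submanifold.*
* **(C)** *$\mu_{\mathfrak p}|_X$ is proper, $X$ lies in an irreducible complex analytic subset $S\subset\hat Z$, and $X$ contains a real-analytic submanifold of real dimension $\dim_{\mathbb C}S$.*

*Then $\Delta(X)$ is convex and locally polyhedral: near each $\lambda\in\Delta(X)$ it coincides with $\lambda+\Gamma_\lambda$ for a closed convex polyhedral cone $\Gamma_\lambda$. If $\exp(i\mathfrak a)$ is closed, for instance if $\mathfrak g=\mathfrak u^{\mathbb C}$, these cones are rational. If $X$ is compact, $\Delta(X)$ is a convex polytope, possibly empty.*

Here "rational" means defined by inequalities $\langle\,\cdot\,,\xi\rangle\ge0$ with $\xi\in\mathfrak a$ and $\exp(2\pi i\xi)=e$. The new content is as follows.

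1. Every irreducible complex analytic subset satisfies (A), being the closure of its connected regular locus. So the convexity theorems of [GS] and [PR] hold in every Hamiltonian $U^{\mathbb C}$-manifold, with local polyhedrality added. For smooth ambient spaces, the regularity hypothesis of [HH1] is unnecessary.
2. For real groups, (A) covers $Z$ itself, all orbit closures of $R$ or of a connected $G$, and all closed connected invariant real-analytic submanifolds. Case (C) extends [HS] from projective space to all $Z$, and from $G$-invariance to $R$-invariance.
3. Case (B) with $\mathfrak g=\mathfrak a$ answers the question in [BR] and [BW]: the gradient image of a compact connected $\exp(\mathfrak a)$-invariant submanifold is a convex polytope. General $\mathfrak g$ gives the nonabelian version.

Without further hypotheses, $\Delta(X)$ need not be closed or a polyhedron. For $X=Z=(\mathbb C^*)^n$ with Kähler potential $(1+\sum_j\log^2|z_j|)^{1/2}$, it is an open ball.

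**Corollary 2.** *If $X$ as in Theorem 1 is compact and satisfies (A) or (B), then $\Delta(\overline{Rx})=\Delta(X)$ for all $x$ in a dense open subset of $X$. If $Z$ is compact, only finitely many sets $\Delta(X)$ occur as $X$ ranges over all closed $R$-invariant subsets.*

In the remarks after their main theorem, Guillemin and Sjamaar leave open how $\mu(X)$ meets the other chambers. No analogue of their theorem holds there.

**Proposition 3.** *For $U=SU(2)\times S^1$ there is an irreducible $B$-invariant subvariety $X\subset\mathbb P^5$ such that $\mu(X)\cap(-\mathfrak a_+)$ is neither convex nor a finite union of polytopes.*

The proof of Theorem 1 replaces the highest weight sections of [GS] by quasi-plurisubharmonic eigenfunctions of $R$ on $\hat Z$. Their polar sets play the role of the zero sets of those sections. Kempf–Ness functions were used to prove convexity theorems in [BG] and [PR], and we follow those papers in this respect.

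### Results used

A function is *quasi-psh* if it is locally the sum of a smooth function and a plurisubharmonic (psh) function. We allow the constant $-\infty$. Besides textbook complex analysis (see [De]), we use two theorems.

**Heinzner–Loose** ([HL]; see also [HH2]). *In any Hamiltonian $U^{\mathbb C}$-manifold, the set $Z^{ss}$ of points whose orbit closure meets $\mu^{-1}(0)$ is open. There is a continuous $U^{\mathbb C}$-invariant map $\pi$ from $Z^{ss}$ to a Hausdorff space that separates the $U$-orbits in $\mu^{-1}(0)$.*

**Siu** [Si]. *If $v\not\equiv-\infty$ is quasi-psh on a connected complex manifold and $\gamma>0$, then the points where $v$ has Lelong number at least $\gamma$ form a closed analytic subset.*

## 2. The infimum of the Kempf–Ness function

The Kempf–Ness function $F\colon Z\times U^{\mathbb C}\to\mathbb R$ is
$$F(x,k\exp\xi)=\int_0^1\mu^\xi(\exp(t\xi)x)\,dt\qquad(k\in U,\ \xi\in i\mathfrak u).$$
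It has the standard properties [Mu, GRS]
$$F(x,hg)=F(x,g)+F(gx,h),\qquad \tfrac d{dt}\big|_0F(x,\exp(t\xi)g)=\langle\mu(gx),\xi\rangle\quad(\xi\in\mathfrak u^{\mathbb C}).\tag{1}$$
Thus $F(x,\cdot)$ descends to the Hadamard manifold $\mathcal H=U\backslash U^{\mathbb C}$, whose geodesics are the curves $U\exp(t\xi)g$ with $\xi\in i\mathfrak u$. It is convex there, since its second derivative along such a geodesic is $|\xi_Z|^2$. Its gradient at $Ug$ has length $|\mu(gx)|$. Define
$$\psi(x)=\inf_{g}F(x,g)\in[-\infty,0].$$

The metric is $\omega(\cdot,J\cdot)$, and we put $d^c\rho=-d\rho\circ J$. For $\xi\in i\mathfrak u$ and any smooth $U$-invariant function $\rho$,
$$\iota_{(i\xi)_Z}\omega=-d\mu^\xi,\qquad \iota_{(i\xi)_Z}dd^c\rho=-d(\xi_Z\rho).\tag{2}$$
The second identity follows from Cartan's formula and holds for any holomorphic action.

The next lemma is an instance of the minimum principle of Kiselman [Kis] and Loeb [Lo]. We include a proof.

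**Lemma 4.** *The function $\psi$ is quasi-psh.*

*Proof.* Let $\alpha\colon Z\times U^{\mathbb C}\to Z$ be the action map, and let $U^{\mathbb C}$ act on the source by left multiplication on the second factor. By (1) and (2), the closed $(1,1)$-form $\alpha^*\omega-dd^cF$ is annihilated by the vector fields of $\mathfrak u$, hence by those of $\mathfrak u^{\mathbb C}$. It is therefore pulled back from the first factor. Restricting to $Z\times\{e\}$ shows that it is the pullback of $\omega$. So if $\omega=dd^c\varphi$ in a chart, then $\Psi(z,g)=\varphi(z)+F(z,g)$ satisfies $dd^c\Psi=\alpha^*\omega\ge0$.

Embed $U$ in some $SU(N)$ and put $\Psi_\varepsilon=\Psi+\varepsilon\operatorname{tr}(g^*g)$, which is psh. On $\mathcal H$ the function $\operatorname{tr}(g^*g)$ has positive definite Hessian and grows exponentially, while $\Psi(z,\cdot)$ is convex. Hence $\Psi_\varepsilon(z,\cdot)$ has a unique critical point $s(z)\in\mathcal H$. It is a nondegenerate minimum and so depends smoothly on $z$. Put $\psi_\varepsilon(z)=\Psi_\varepsilon(z,s(z))$.

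Restrict to a complex line with coordinate $z=a+ib$, centred at an arbitrary point. Write
$$s(z)=U\exp\bigl(a\eta_1+b\eta_2+O(|z|^2)\bigr)g_0,\qquad\eta_1,\eta_2\in i\mathfrak u.$$
For the holomorphic curve $g(z)=\exp(z(\eta_1-i\eta_2))g_0$, the distance from $Ug(z)$ to $s(z)$ is $O(|z|^2)$. Since $s(z)$ is critical,
$$\Psi_\varepsilon(z,g(z))-\psi_\varepsilon(z)=O(|z|^4).$$
The first term is subharmonic, so $\psi_\varepsilon$ has nonnegative Laplacian at $0$. Thus $\psi_\varepsilon$ is psh. As $\varepsilon\downarrow0$, it decreases to $\varphi+\psi$. ∎

The following is a form of the exhaustion property of Kähler potentials found by Heinzner and Huckleberry [HH1, HH2].

**Lemma 5.** *Suppose $\mu(x_0)=0$. Then $\psi(x)\to0$ as $x\to x_0$. Moreover, $x_0$ has a neighbourhood $V$ such that $\{gx: x\in V,\ F(x,g)\le c\}$ is relatively compact in $Z$ for every $c\ge0$.*

*Proof.* **A local potential.** The orbit $Ux_0$ is isotropic, hence totally real. So the square of the distance $d$ to it is strictly psh nearby. A thin tube $\Omega=\{d<\varepsilon\}$ has the strictly psh exhaustion $(\varepsilon^2-d^2)^{-1}$, and is therefore Stein.

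By the relative Poincaré lemma, $\omega=d\vartheta$ on $\Omega$ for a real $U$-invariant form $\vartheta$ that vanishes at the points of $Ux_0$. Solve $\bar\partial h=\vartheta^{0,1}$, average $h$ over $U$, and put $\rho=\operatorname{Im}h$. Then $\vartheta=d\operatorname{Re}h+d^c\rho$. Hence $\omega=dd^c\rho$, and for $\xi\in i\mathfrak u$ the function $\xi_Z\rho=\vartheta((i\xi)_Z)$ vanishes at $x_0$. By (2), $\xi_Z\rho=\mu^\xi$. Consequently, for every $x$,
$$g\mapsto F(x,g)-\rho(gx)\ \text{ is locally constant on }\{g:gx\in\Omega\}.\tag{3}$$

**A connected set.** Suppose $|\mu(x)|<\delta$. We claim that $D_\delta(x)=\{g:|\mu(gx)|<\delta\}$ is connected, and that every negative gradient line of $f=F(x,\cdot)$ enters its image $\{|\nabla f|<\delta\}$ in $\mathcal H$.

Let $\phi_t$ be the negative gradient flow. By convexity, $|\nabla f|$ does not increase along it, so it exists for all $t\ge0$. Also by convexity, $\phi_t$ is $1$-Lipschitz. Put $\ell(y)=\lim_{t\to\infty}|\nabla f(\phi_ty)|$. Then $f(\phi_ty)/t\to-\ell(y)^2$, while convexity gives
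$$|f(\phi_ty)-f(\phi_ty')|\le\max(|\nabla f(y)|,|\nabla f(y')|)\operatorname{dist}(y,y').$$
So $\ell$ is constant, and $\ell<\delta$. The flow therefore carries every compact subset of $\mathcal H$ into the forward-invariant open set $\{|\nabla f|<\delta\}$. Applying this to a path between two points of that set shows that it is connected. Since $U$ is connected, the claim follows.

**Trapping.** Let $Q\subset\Omega\cap Z^{ss}$ be a compact neighbourhood of $Ux_0$. By the Heinzner–Loose theorem, $\pi(x_0)$ has a closed neighbourhood $W$ disjoint from the compact set $\pi(\partial Q\cap\mu^{-1}(0))$. Choose $\delta>0$ with $|\mu|\ge\delta$ on $\partial Q\cap\pi^{-1}(W)$, and put
$$V=\{x\in\operatorname{int}Q:\ \pi(x)\in\operatorname{int}W,\ |\mu(x)|<\delta\}.$$
For $x\in V$, the connected set $D_\delta(x)x$ contains $x$ and misses $\partial Q$. So it lies in $Q$. By (3), $F(x,g)=\rho(gx)-\rho(x)$ on $D_\delta(x)$. Since every gradient line enters this set,
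$$\psi(x)\ge-m_Q,\qquad\text{where } m_Q=\max_Q\rho-\min_Q\rho .$$
As $Q$ shrinks to $Ux_0$, we have $m_Q\to0$. This proves the first assertion.

Now fix $Q$, and let $x\in V$ and $F(x,g)\le c$. Outside $\{|\nabla f|<\delta\}$, the function $f$ decreases along gradient lines by at least $\delta$ per unit length. So the gradient line from $Ug$ enters that set within length $r=(c+m_Q)/\delta+1$. Hence $gx$ lies in the compact set $U\exp\{\xi\in i\mathfrak u:|\xi|\le r\}\,Q$. ∎

## 3. Quasi-psh eigenfunctions of $R$

For $\lambda\in\mathfrak a$ and $b=\exp(H)n\in R$, with $H\in\mathfrak a$ and $n\in\exp\mathfrak n$, put
$$F_\lambda(x,b)=F(x,b)-\langle\lambda,H\rangle .$$
This is affine in $\lambda$ and satisfies the cocycle identity in (1). Since $\mathfrak n\perp\mathfrak a$,
$$\tfrac d{dt}\big|_0F_\lambda(x,\exp(t\xi)b)=\langle\mu_{\mathfrak p}(bx)-\lambda,\xi\rangle\qquad(\xi\in\mathfrak r).\tag{4}$$
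Call $x$ *$\lambda$-bounded* if $F_\lambda(x,\cdot)$ is bounded below on $R$. This property is $R$-invariant. For fixed $x$, it holds for a convex set of $\lambda$.

**Lemma 6.** *If $x$ is $\lambda$-bounded, there are $b_k\in R$ with $F_\lambda(x,b_k)\le0$ and $\mu_{\mathfrak p}(b_kx)\to\lambda$.*

*Proof.* This is Ekeland's argument. Give $R$ the right-invariant metric defined by the inner product; it is complete. Let $b_k$ minimize $F_\lambda(x,b)+\operatorname{dist}(e,b)/k$. Then $F_\lambda(x,b_k)\le0$, and (4) gives
$$|\langle\mu_{\mathfrak p}(b_kx)-\lambda,\xi\rangle|\le|\xi|/k\qquad(\xi\in\mathfrak r).$$
The orthogonal projection $\mathfrak r\to\mathfrak p$ is bijective, by the Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak r$. The lemma follows. ∎

Recall that an adjoint orbit $\operatorname{Ad}(U)\eta\subset i\mathfrak u$ is a Hamiltonian $U^{\mathbb C}$-manifold whose moment map is the inclusion. The stabilizer of $\eta$ in $\mathfrak u^{\mathbb C}$ is the sum of the eigenspaces of $\operatorname{ad}\eta$ with nonnegative eigenvalues.

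**Proposition 7.** *Suppose $\lambda=\mu_{\mathfrak p}(x_0)\in\mathfrak a_+$. There are a quasi-psh function $v=v_{x_0}\colon\hat Z\to[-\infty,0]$ and an open neighbourhood $V$ of $x_0$ in $Z$ such that:*

* (i) $v(bz,bw)=v(z,w)-\frac12\bigl(F_\lambda(z,b)+F_\lambda(w,b)\bigr)$ *for all $b\in R$;*
* (ii) $v(z,w)\to0$ *as* $(z,w)\to(x_0,x_0)$;
* (iii) $\{bx:x\in V,\ b\in R,\ F_\lambda(x,b)\le c\}$ *is relatively compact for every $c\ge0$.*

*Proof.* We complexify and then apply the shifting trick. Let $U^{\mathbb C}\times U^{\mathbb C}$ act holomorphically on $\hat Z$ by $(g,h)(z,w)=(gz,\theta(h)w)$. Use half the product metric on $\hat Z$, and half the product inner product on the Lie algebra. The moment map is then $(\mu(z),-\mu(w))$. The homomorphism $j(g)=(g,\theta g)$ is isometric on Lie algebras, and $j(g)(z,w)=(gz,gw)$.

Consider the subalgebra $\mathfrak l_0=j(\mathfrak k)\oplus i\,j(\mathfrak p)$ of $\mathfrak u\oplus\mathfrak u$. Let $L\subset U\times U$ be the closure of the corresponding connected subgroup. Its Lie algebra satisfies $[\mathfrak l,\mathfrak l]\subset\mathfrak l_0$. So the orthogonal complement $\mathfrak c$ of $\mathfrak l_0$ in $\mathfrak l$ is central.

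The $L$-moment map at $(x_0,x_0)$ is the projection of $j(\mu(x_0))$ to
$$i\mathfrak l=i\,j(\mathfrak k)\oplus j(\mathfrak p)\oplus i\mathfrak c.$$
Since $j(\mu(x_0))\perp i\,j(\mathfrak k)$, this projection equals $j(\lambda)+\zeta$ for some $\zeta\in i\mathfrak c$. Put
$$\eta=-j(\lambda)-\zeta,\qquad Z'=\hat Z\times\operatorname{Ad}(L)\eta .$$
Then $Z'$ is a Hamiltonian $L^{\mathbb C}$-manifold, and its moment map $\mu'$ vanishes at $(x_0,x_0,\eta)$.

Because $\lambda\in\mathfrak a_+$, the operator $\operatorname{ad}\eta$ has nonnegative eigenvalues on $j(\mathfrak r)$. Hence $j(R)\subset L^{\mathbb C}$ fixes the point $\eta$ of the orbit. For $\xi\in\mathfrak r$ we have $\zeta\perp j(\xi)$, so
$$\langle\mu'(z,w,\eta),j(\xi)\rangle=\tfrac12\langle\mu(z)+\mu(w),\xi\rangle-\langle\lambda,\xi\rangle .$$
By (1) and (4), the Kempf–Ness function $F'$ of $Z'$ therefore satisfies
$$F'((z,w,\eta),j(b))=\tfrac12\bigl(F_\lambda(z,b)+F_\lambda(w,b)\bigr).$$
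Define $v(z,w)=\inf_{g\in L^{\mathbb C}}F'((z,w,\eta),g)$. It is quasi-psh by Lemma 4. The cocycle identity gives (i). Lemma 5, applied to $Z'$, gives (ii) and (iii). ∎

Since $v\le0$, property (i) implies
$$v(z,w)\le\tfrac12\bigl(F_\lambda(z,b)+F_\lambda(w,b)\bigr)\qquad(b\in R).\tag{5}$$
In particular, $x$ is $\lambda$-bounded whenever $v(x,x)>-\infty$, and
$$\inf_{b\in R}F_\lambda(x,b)\to0\quad\text{as }x\to x_0.\tag{6}$$

## 4. Nearest points and polyhedra

This section adapts the nearest-point method of [HS] to sets that are only locally $R$-invariant. For $z\in Z$ put
$$\mathfrak a_z=\{\xi\in\mathfrak a:\xi\cdot z=0\},\qquad L_z=\{\nu\in\mathfrak a:\langle\nu,\xi\rangle=\mu^\xi(z)\text{ for all }\xi\in\mathfrak a_z\}.$$

On a compact set, only finitely many affine subspaces $L_z$ occur. Indeed, the torus $\overline{\exp(i\mathfrak a)}$ has finitely many stabilizers there, so finitely many subspaces $\mathfrak s=\mathfrak a_z$ occur. The zero set of each $\mathfrak s$ is a closed submanifold. On it, the functions $\mu^\xi$ with $\xi\in\mathfrak s$ are locally constant.

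**Lemma 8.** *Let $\lambda\in\operatorname{int}\mathfrak a_+$, and suppose $b\mapsto|\mu_{\mathfrak p}(bz)-\lambda|$ has a local minimum at $e\in R$. Then $\beta=\mu_{\mathfrak p}(z)-\lambda$ lies in $\mathfrak a_z$, and $|\beta|=\operatorname{dist}(\lambda,L_z)$.*

*Proof.* Write $\beta=\beta_0+\sum_\alpha(e_\alpha-\theta e_\alpha)$, with $\beta_0\in\mathfrak a$ and $e_\alpha\in\mathfrak g_\alpha\subset\mathfrak n$. Then $\kappa=\sum_\alpha(e_\alpha+\theta e_\alpha)$ lies in $\mathfrak k$, and $\beta+\kappa\in\mathfrak r$. Differentiate $\frac12|\mu_{\mathfrak p}-\lambda|^2$ at $z$ along $\beta+\kappa$. By equivariance,
$$0=|\beta\cdot z|^2+\langle[\kappa,\lambda+\beta],\beta\rangle=|\beta\cdot z|^2-\sum_\alpha\alpha(\lambda)\,|e_\alpha-\theta e_\alpha|^2 .$$
Each $\alpha(\lambda)$ is negative, so $\beta\in\mathfrak a_z$. Then $\lambda+\beta\in L_z$, and $\beta$ is normal to $L_z$. ∎

Given a compact set $C\subset Z$, choose a finite family $\mathcal A$ of affine hyperplanes in $\mathfrak a$ that contains the walls of $\mathfrak a_+$ and such that every $L_z$ with $z\in C$ is an intersection of members of $\mathcal A$. The empty intersection is $\mathfrak a$. The family partitions $\mathfrak a$ into relatively open convex *cells*.

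If $\exp(i\mathfrak a)$ is closed, the hyperplanes can be chosen with normals in the lattice $\{\xi\in\mathfrak a:\exp(2\pi i\xi)=e\}$. This is because each $\mathfrak a_z$ is spanned by lattice vectors and the Weyl reflections preserve the lattice.

**Lemma 9.** *Let $C\neq\emptyset$ be compact, and let $P\subset\mathfrak a$ be open and convex. Suppose that whenever $\lambda\in P$ and $z$ minimizes $|\mu_{\mathfrak p}-\lambda|$ on $C$, we have $bz\in C$ for all $b\in R$ near $e$. Then $\Delta(C)\cap P$ is the intersection of $P$ with a union of closures of cells.*

*Proof.* Put $d(\lambda)=\operatorname{dist}(\lambda,\mu_{\mathfrak p}(C))$. By Lemma 8,
$$d(\lambda)\in\{\operatorname{dist}(\lambda,L_z):z\in C\}$$
for $\lambda\in P\cap\operatorname{int}\mathfrak a_+$. By continuity and finiteness, this holds on all of $P\cap\mathfrak a_+$.

Let $\sigma\subset\mathfrak a_+$ be a cell. Each of the finitely many functions $\operatorname{dist}(\cdot,L_z)$ is either identically zero or everywhere positive on $\sigma$. So the zero set of $d$ is both open and closed in the convex set $\sigma\cap P$. It is therefore empty or all of $\sigma\cap P$. Since $d$ is continuous, the lemma follows. ∎

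In particular, near each $\lambda_0\in\Delta(C)\cap P$, the set $\Delta(C)$ coincides with $\lambda_0+\Gamma$, where $\Gamma$ is a finite union of closed convex polyhedral cones. If $\Gamma$ is convex, it is generated by the union of their generators. It is then a polyhedral cone, and it is rational when $\exp(i\mathfrak a)$ is closed.

## 5. Proof of Theorem 1 in cases (A) and (C)

Consider the following density property of a closed $R$-invariant set $X$.

**(D)** *For every $\lambda\in\Delta(X)$, the $\lambda$-bounded points are dense in $X$.*

**Proposition 10.** *Property (D) implies the conclusions of Theorem 1.*

*Proof.* **Convexity.** Let $\lambda_0,\lambda_1\in\Delta(X)$ and put $\lambda_t=(1-t)\lambda_0+t\lambda_1$. Choose $x_0\in X$ with $\mu_{\mathfrak p}(x_0)=\lambda_0$, and take $V$ from Proposition 7. By (6), we may shrink $V$ so that all its points are $\lambda_0$-bounded. By (D), there are $x\in V\cap X$ and $M\ge0$ with $F_{\lambda_1}(x,\cdot)\ge-M$.

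Let $0\le t<1$. Then $x$ is $\lambda_t$-bounded. Lemma 6 gives $b_k$ with $\mu_{\mathfrak p}(b_kx)\to\lambda_t$ and
$$(1-t)F_{\lambda_0}(x,b_k)+tF_{\lambda_1}(x,b_k)\le0.$$
Hence
$$F_{\lambda_0}(x,b_k)\le\frac{tM}{1-t}.\tag{7}$$
By Proposition 7(iii), a subsequence of $b_kx$ converges. Its limit lies in $X$ and maps to $\lambda_t$. So $\Delta(X)$ is convex.

**Local polyhedrality.** Keep $\lambda_0$ and $V$, and define compact subsets of $X$ by
$$C=\overline{\{bx:x\in V\cap X,\ F_{\lambda_0}(x,b)\le1\}},\qquad C'=\overline{\{bx:x\in V\cap X,\ \tfrac12\le F_{\lambda_0}(x,b)\le1\}} .$$
We claim that $\lambda_0\notin\mu_{\mathfrak p}(C')$. Otherwise there is a sequence $b_kx_k\to y$ with $\mu_{\mathfrak p}(y)=\lambda_0$ and
$$F_{\lambda_0}(b_kx_k,b_k^{-1})=-F_{\lambda_0}(x_k,b_k)\le-\tfrac12.$$
This contradicts (6) at $y$.

Choose $r>0$ with $|\mu_{\mathfrak p}-\lambda_0|\ge2r$ on $C'$. Let $P\subset\mathfrak a$ be the open ball of radius $r$ about $\lambda_0$. Suppose $\lambda\in P$ and $z$ minimizes $|\mu_{\mathfrak p}-\lambda|$ on $C$. Since $x_0\in C$, we have $|\mu_{\mathfrak p}(z)-\lambda_0|<2r$, so $z\notin C'$. Thus $z=\lim b_kx_k$ with $x_k\in V\cap X$ and $F_{\lambda_0}(x_k,b_k)<\frac12$. For $b$ near $e$ we have $F_{\lambda_0}(z,b)<\frac12$. The cocycle identity then gives $F_{\lambda_0}(x_k,bb_k)\le1$ for large $k$, so $bz\in C$.

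Lemma 9 now shows that $\Delta(C)=\lambda_0+\Gamma$ near $\lambda_0$, with $\Gamma$ a finite union of polyhedral cones. For any $\lambda_1\in\Delta(X)$, inequality (7) gives $\lambda_t\in\Delta(C)$ for small $t>0$. Hence $\lambda_1-\lambda_0\in\Gamma$, and
$$\Delta(C)\subset\Delta(X)\subset\lambda_0+\Gamma .$$
So $\Delta(X)=\lambda_0+\Gamma$ near $\lambda_0$. The cone $\Gamma$ is convex because $\Delta(X)$ is, so the remark after Lemma 9 applies.

Finally, every point of $\Delta(X)$ has a neighbourhood containing no other extreme point. If $X$ is compact, $\Delta(X)$ thus has finitely many extreme points and is a polytope. ∎

Below we use the standard fact that a nonempty open subset of $\mathbb R^n$ is not pluripolar in $\mathbb C^n$.

**Case (A).** Let $X=\overline{f(S)}$, with $S$ connected and $f\colon S\to Z\subset\hat Z$ real-analytic. Let $x_0\in X$ with $\lambda=\mu_{\mathfrak p}(x_0)\in\mathfrak a_+$, and put $v=v_{x_0}$.

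Every point of $S$ has a real coordinate ball on which $f$ extends to a holomorphic map from the corresponding complex ball to $\hat Z$. The pullback of $v$ under this extension is quasi-psh. So if $v\circ f=-\infty$ on a nonempty open subset of the real ball, then $v\circ f=-\infty$ on the whole ball. The interior of $\{v\circ f=-\infty\}$ is therefore closed in $S$. It is not all of $S$, by Proposition 7(ii), so it is empty. By (5), property (D) holds. ∎

**Case (C).** Let $\lambda_i=\mu_{\mathfrak p}(x_i)\in\Delta(X)$ with $x_i\in X$, for $i=0,1$. By Proposition 7(ii), neither $v_{x_i}$ is identically $-\infty$ on the connected manifold $S_{\rm reg}$. So the set where one of them equals $-\infty$ is locally pluripolar in $S_{\rm reg}$.

The given real-analytic submanifold $X_0\subset X$ is totally real in $\hat Z$. Its local complexification lies in $S$ and has the same dimension as $S$, so $X_0\not\subset S_{\rm sing}$. In suitable local coordinates on $S_{\rm reg}$, the set $X_0\cap S_{\rm reg}$ is open in $\mathbb R^n\subset\mathbb C^n$. Hence some $x\in X_0$ is both $\lambda_0$-bounded and $\lambda_1$-bounded. Lemma 6 and properness give $[\lambda_0,\lambda_1]\subset\Delta(X)$.

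For local polyhedrality, apply Lemma 9 to $C=X\cap\{|\mu_{\mathfrak p}-\lambda_0|\le3\}$ and the open unit ball $P$ about $\lambda_0$. The remaining assertions follow as in Proposition 10. ∎

## 6. Smooth submanifolds

Let $X$ be compact and $R$-invariant, and fix $\lambda\in\Delta(X)$. Let $Y\subset X$ be the set of points that are not $\lambda$-bounded. By Lemma 6 and (6),
$$X\setminus Y=\{x\in X:\lambda\in\mu_{\mathfrak p}(\overline{Rx})\},\quad\text{and this set is open in }X.\tag{8}$$
So $Y$ is compact and $R$-invariant, $Y\ne X$, and there is $c>0$ with $|\mu_{\mathfrak p}-\lambda|\ge c$ on $Y$.

Now assume (B). We prove (D) by showing that the interior $Y^\circ$ of $Y$ in $X$ is closed, and hence empty. The idea is that $Y$ is cut out by holomorphic functions, and that the group action propagates their vanishing to infinite order along $X$.

### Step 1. There is an $R$-invariant analytic subset $\hat Y\subset\hat Z$ with $Y=X\cap\hat Y$

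Let $x\in Y$. Define $b(t)\in R$ by $b(0)=e$ and $\dot b\,b^{-1}=\xi(t)$, where $\xi(t)\in\mathfrak r$ has $\mathfrak p$-component $\lambda-\mu_{\mathfrak p}(b(t)x)$. The vectors $\xi(t)$ are bounded independently of $x$ and $t$. So $b(t)$ exists for all $t\ge0$, and
$$\langle\mu_{\mathfrak p}(b(t)x)-\lambda,\xi(t)\rangle\le-c^2.$$

Work in a compact neighbourhood of $X$. Uniform continuity and Gronwall's inequality give $\varepsilon,K>0$, independent of $x$ and $t$, with the following two properties.

* If $\operatorname{dist}(y,b(t)x)<\varepsilon$, then $\langle\mu_{\mathfrak p}(y)-\lambda,\xi(t)\rangle\le-c^2/2$.
* If $\operatorname{dist}(z,x)<\varepsilon e^{-Kt}$, then $\operatorname{dist}(b(s)z,b(s)x)<\varepsilon$ for $0\le s\le t$.

For such $z$, equation (4) gives $F_\lambda(z,b(t))\le-c^2t/2$. Put $\gamma=c^2/(2K)$. By (5), for every $x_0\in X\cap\mu_{\mathfrak p}^{-1}(\lambda)$,
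$$v_{x_0}\le\gamma\log\operatorname{dist}(\,\cdot\,,(x,x))+O(1)\quad\text{near }(x,x).$$
So $v_{x_0}$ has Lelong number at least $\gamma$ at $(x,x)$.

Let $\hat Y$ be the set where all these functions $v_{x_0}$ have Lelong number at least $\gamma$. By Siu's theorem it is an intersection of analytic sets, hence analytic. It contains $Y$, and it is $R$-invariant by Proposition 7(i).

If $x\in X\setminus Y$, choose $x_0\in\overline{Rx}$ with $\mu_{\mathfrak p}(x_0)=\lambda$. By Proposition 7(i) and (ii), $v_{x_0}(x,x)$ is finite. The Lelong number there is then zero, so $x\notin\hat Y$.

### Step 2. Points of infinite-order contact

Let $\mathcal I$ be the ideal sheaf of $\hat Y$; it is coherent. Let $E$ be the set of $x\in X$ such that $f|_X$ vanishes to infinite order at $x$ for every $f\in\mathcal I_x$. Then $E$ is $R$-invariant and
$$Y^\circ\subset E\subset Y .$$
It is closed, because $\mathcal I$ has finitely many generators near each point.

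**Claim.** *Let $\beta\in\mathfrak a$ and $q\in X$. If $\exp(t\beta)q$ converges exponentially fast to a point $z\in E$ as $t\to+\infty$, then $q\in E$.*

Let $f=(f_1,\dots,f_s)$ generate $\mathcal I$ near $z$. The flow of $\beta$ is holomorphic and preserves $\hat Y$. So $\beta_{\hat Z}f=Mf$ near $z$, for a holomorphic matrix $M$.

Choose $t_0$ such that for $t\ge t_0$ the trajectory lies in a small compact coordinate neighbourhood of $z$ in $X$. Let $J_m(t)$ be the vector of all partial derivatives of $f|_X$ of order at most $m$ at $\exp(t\beta)q$. Restricting $\beta_{\hat Z}f=Mf$ to $X$ and differentiating gives
$$|J_m'(t)|\le C_m|J_m(t)|\qquad(t\ge t_0).$$
Hence $|J_m(t)|\ge|J_m(t_0)|e^{-C_m(t-t_0)}$. But $f|_X$ vanishes to infinite order at $z$, so $J_m(t)$ decays faster than every exponential. Thus $J_m(t_0)=0$ for all $m$. So $\exp(t_0\beta)q\in E$, and therefore $q\in E$. This proves the Claim.

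It remains to show that $E=Y^\circ$. Suppose instead that the compact $R$-invariant set $E'=E\setminus Y^\circ$ is nonempty.

### Step 3. A descending direction in $E'$

Choose $\lambda'\in\operatorname{int}\mathfrak a_+$ with $|\lambda'-\lambda|<c/2$. Let $z$ minimize $|\mu_{\mathfrak p}-\lambda'|$ on $E'$, and put $\beta=\mu_{\mathfrak p}(z)-\lambda'$. By Lemma 8, $\beta\in\mathfrak a_z$. Since $|\beta|>c/2$,
$$\langle\mu_{\mathfrak p}(z)-\lambda,\beta\rangle=|\beta|^2+\langle\lambda'-\lambda,\beta\rangle>0.\tag{9}$$

Linearize the action of the torus $\overline{\exp(i\mathbb R\beta)}$ holomorphically at its fixed point $z$. This identifies a neighbourhood of $z$ with a neighbourhood of $0$ in $T=T_zZ$. In this chart the flow of $\beta$ is $e^{tH}$, where $H$ is the Hessian of $\mu^\beta$ at $z$. Decompose $T=T^-\oplus T^0\oplus T^+$ orthogonally according to the signs of the eigenvalues of $H$.

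If $[\beta,\xi]=a\xi$, then $H(\xi\cdot z)=a\,\xi\cdot z$. Let $\mathfrak g^-$ and $\mathfrak r^-$ be the sums of the negative eigenspaces of $\operatorname{ad}\beta$ in $\mathfrak g$ and $\mathfrak r$. Then $\Lambda=(\mathfrak r^-\cdot z)^\perp$ is an $H$-invariant subspace of $T$.

The action map $R\times\Lambda\to Z$, defined near $(e,0)$, is a submersion there. Since $z\notin Y^\circ$, there are points $x_k\in(X\setminus Y)\cap\Lambda$ converging to $z$. For large $k$, the $T^-$-component of $x_k$ is nonzero. Otherwise $\exp(-t\beta)x_k$ would stay close to $z$ for all $t\ge0$. Then (4) and (9) would give $F_\lambda(x_k,\exp(-t\beta))\to-\infty$, contradicting $x_k\notin Y$.

Fix a small $\delta>0$. Choose $t_k\ge0$ so that the $T^-$-component of $\exp(-t_k\beta)x_k$ has length $\delta$. The other two components tend to $0$. So a subsequence converges to a nonzero point $q\in X\cap\Lambda\cap T^-$. As a limit of points outside $Y$, the point $q$ is not in $Y^\circ$. By the Claim, it is in $E$. Thus $q\in E'$.

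The curve $e^{tH}q$ lies in $E'\cap\Lambda\cap T^-$ and tends to $0$ as $t\to+\infty$. We obtain a unit vector $w\in\Lambda\cap T^-$ and points
$$q_k=\varepsilon_kw+o(\varepsilon_k)\in E',\qquad\varepsilon_k\downarrow0 .$$

### Step 4. A contradiction with the choice of $z$

We use Kirwan's Hessian computation [Kir] on $\tilde Z=Z\times\operatorname{Ad}(U)o$, where $o=-\lambda'$. Let $\tilde\mu_{\mathfrak p}$ be the gradient map of $\tilde Z$, and put
$$h=\tfrac12|\tilde\mu_{\mathfrak p}|^2,\qquad\tilde z=(z,o).$$
Since $\lambda'$ is regular, the stabilizer of $o$ in $\mathfrak g$ is $\mathfrak m\oplus\mathfrak r$, where $\mathfrak m$ is the centralizer of $\mathfrak a$ in $\mathfrak k$.

For small $\xi\in\mathfrak g$ we have $\exp\xi\in\exp(\mathfrak k)R$. The function $h$ is $\exp(\mathfrak k)$-invariant, and $E'\times\{o\}$ is $R$-invariant. So the choice of $z$ gives
$$h(\exp(\xi)(y,o))\ge h(\tilde z)\qquad\text{for }y\in E'\text{ and small }\xi\in\mathfrak g.\tag{10}$$

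We have $\tilde\mu_{\mathfrak p}(\tilde z)=\beta$ and $\beta\cdot\tilde z=0$, so $\tilde z$ is a critical point of $h$ on $\tilde Z$. Let $\tilde H$ be the Hessian of $\langle\tilde\mu_{\mathfrak p},\beta\rangle$ at $\tilde z$. Then
$$\operatorname{Hess}h(\tilde w,\tilde w)=|d\tilde\mu_{\mathfrak p}(\tilde w)|^2+\langle\tilde H\tilde w,\tilde w\rangle .$$

Choose $\xi\in\mathfrak g^-$ such that $\tilde w=(w,0)+\xi\cdot\tilde z$ is orthogonal to $\mathfrak g^-\cdot\tilde z$. The vector $\tilde w$ lies in the sum of the negative eigenspaces of $\tilde H$. The remaining eigenspaces of $\operatorname{ad}\beta$ map into the nonnegative eigenspaces of $\tilde H$. So $\tilde w$ is orthogonal to all of $\mathfrak g\cdot\tilde z$, and hence $d\tilde\mu_{\mathfrak p}(\tilde w)=0$.

Moreover, $\tilde w\neq0$. Otherwise $\xi\cdot o=0$, so $\xi\in\mathfrak r^-$ and $w\in\mathfrak r^-\cdot z$. This is impossible for a unit vector in $\Lambda$.

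Therefore $\operatorname{Hess}h(\tilde w,\tilde w)<0$. In local coordinates,
$$\exp(\varepsilon_k\xi)(q_k,o)=\tilde z+\varepsilon_k\tilde w+o(\varepsilon_k).$$
For large $k$, the value of $h$ at this point is less than $h(\tilde z)$, contradicting (10).

So $Y^\circ=E$ is open and closed in the connected manifold $X$. It is not all of $X$, so it is empty. This is property (D), and Proposition 10 completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** By (D) and (8), for each vertex $\lambda$ of $\Delta(X)$ the set $\{x\in X:\lambda\in\Delta(\overline{Rx})\}$ is open and dense. Let $x$ lie in the intersection of these finitely many sets. Then $\Delta(\overline{Rx})$ contains all the vertices, and it is convex by case (A). So it equals $\Delta(X)$.

If $Z$ is compact, choose the family $\mathcal A$ for the compact set $Z$. Lemma 9, with $C=X$ and $P=\mathfrak a$, shows that every $\Delta(X)$ is a union of cells of this one family. ∎

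## 7. The other chambers

**Proof of Proposition 3.** Let $\mathbb P^5$ be the projective space of matrices
$$M=\begin{pmatrix}a_1&a_2&a_3\\ b_1&b_2&b_3\end{pmatrix}.$$
Let $SU(2)$ act by left multiplication, and let $S^1$ scale the first column. For $|M|=1$, the suitably normalized Fubini–Study moment map is
$$\bigl(MM^*-\tfrac12I,\ m\bigr),\qquad m=|a_1|^2+|b_1|^2 .$$
Let $B$ be the product of the upper triangular subgroup of $SL_2(\mathbb C)$ with $\mathbb C^*$. The variety
$$X=\{b_3=0,\ \ a_1b_2-a_2b_1=a_3b_1\}$$
is $B$-invariant. It is irreducible, being a quadric of rank $4$ in a hyperplane.

The moment map takes a value in $\mathfrak a$ exactly when the two rows of $M$ are orthogonal. Use the coordinates $(\tau,m)$ on $\mathfrak a$, where $\tau=(MM^*)_{22}$. Then $\mathfrak a_+=\{\tau\ge\frac12\}$ and $-\mathfrak a_+=\{\tau\le\frac12\}$.

If $\tau=0$, the equations of $X$ and the orthogonality condition hold automatically. So $m$ takes every value in $[0,1]$.

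If $0<\tau\le1$, put $s=|b_1|^2/\tau$. Orthogonality and the equation of $X$ together are equivalent to
$$(a_1,a_2)=\frac{a_3b_1}{\tau}\,(\bar b_2,-\bar b_1).$$
The normalization $|M|=1$ becomes $|a_3|^2(1+s)=1-\tau$. Hence every $s\in[0,1]$ occurs, and
$$m=\tau s+(1-\tau)\frac{s(1-s)}{1+s}=3-4\tau-(1-2\tau)(1+s)-\frac{2(1-\tau)}{1+s}.$$
Maximizing over $s$ shows that $m$ ranges over $[0,m_{\max}(\tau)]$, where
$$m_{\max}(\tau)=\begin{cases}3-4\tau-\sqrt{8(1-\tau)(1-2\tau)},&0<\tau\le\frac13,\\[2pt] \tau,&\frac13\le\tau\le1.\end{cases}$$

Thus $\Delta(X)$ is the trapezoid $\frac12\le\tau\le1$, $0\le m\le\tau$. The set $\mu(X)\cap(-\mathfrak a_+)$ contains $(0,1)$, whereas $m_{\max}(\tau)\to3-2\sqrt2<1$ as $\tau\downarrow0$. So this set is not convex. Its boundary contains an arc of a hyperbola, so it is not a finite union of polytopes. ∎
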